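\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\hv}{\widehat v}
\newcommand{\setcov}{\textsc{SetCover}}
\newcommand{\train}{\textsc{Train}}
\newcommand{\loc}{\textsc{LearnOrCover}}

\title{Set Covering with Our Eyes Half Open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{single-sample prophet set cover}, $n$ requests are drawn independently
from $n$ unknown distributions, and each must be covered by one of $m$ weighted
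sets. A \emph{universal} algorithm sees one sample from each distribution and
then assigns a set to every possible request in advance. Gupta, Kehne and Levin
(SODA '24) proved that a competitive ratio of $O(\log mn)$ is attainable in
polynomial time. Their proof, including its later simplification, goes through
an algorithm for random-order online set cover.

We give a short, self-contained proof that uses no online algorithm. We split
the samples into two random halves, run the deterministic Garg--K\"onemann loop
on each half, and round once. The loop selects only a cheap subset of the
samples, and deleting any other sample leaves its output unchanged. A
leave-one-out argument then gives the ratio $4\log_2(2mn)+1$.
\end{abstract}

\section{Introduction}

An instance of \setcov{} consists of a universe $\mathcal U$, a family
$\mathcal S$ of $m$ subsets with costs $c_S$, and a set of requests
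$U\subseteq\mathcal U$. We write $\opt(U)$ for the least cost of a subfamily
covering $U$. In the \emph{universal} problem of Jia et al.~\cite{JLN05}, the
algorithm fixes a map $\mathfrak S:\mathcal U\to\mathcal S$ with
$v\in\mathfrak S(v)$ before it learns $U$. It then pays for the sets in
$\mathfrak S(U)=\{\mathfrak S(v):v\in U\}$.

Against worst-case requests, universal maps lose a polynomial
factor~\cite{JLN05}. Grandoni et al.~\cite{GGL13} reduced the loss to
$O(\log(m|\mathcal U|))$ for i.i.d.\ requests from a known distribution. Gupta,
Kehne and Levin~\cite{GKL24} then obtained $O(\log mn)$ for $n$ requests from
different, unknown distributions, given a single sample from each.

Their proof reduces the problem to random-order online \setcov{}, and most of
the work lies in solving that problem. The \loc{} algorithm of~\cite{GKL21}
guesses the optimum by doubling. Its analysis follows a random potential that
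combines a KL divergence with the logarithm of the cost of the uncovered
elements. The simplest analysis we know, by Gupta, Molinaro and
Russo~\cite{GMR25}, replaces the KL divergence by a regret bound for stochastic
online convex optimization. It retains the guessing and the random covering
potential, and uses a stopping time. In this paper we prove the prophet theorem
without any of these.

\subsection{Our Results}

We reprove the main theorem of~\cite[Theorem 1.1]{GKL24}, for arbitrary costs
and with an explicit constant.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time universal algorithm for $1$-sample prophet
\setcov{} with competitive ratio at most $4\log_2(2mn)+1$.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:prophet}, and it
relies on no outside result. The remaining sections are short consequences.
Sections~\ref{sec:two} and~\ref{sec:was} treat the $2$-stage prophet and
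online-with-a-sample models of~\cite{GKL24}. Appendix~\ref{sec:sharp} shows that
a larger step size improves Theorem~\ref{thm:main} to
$O(\log(mn)/\log(2+\log_n m))$.

\subsection{Techniques and Overview}

As in~\cite{GKL24}, we choose some sets using the samples, and cover each
request they miss with its cheapest set. The difficulty is to bound the cost of
these \emph{backups}.

We choose the sets with a loop that repeatedly selects the least covered sample
and raises the weights of the sets containing it. Call the samples that are ever
selected the \emph{core}. The textbook analysis of this loop shows that all
samples end up well covered, and that backups for the entire core would cost
only $O(\log mn)$ times the optimum. Moreover, a sample outside the core has no
effect on the run. So \emph{a fresh element is well covered unless it would have
entered the core had it been a sample}. By symmetry, backups for the poorly
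covered fresh elements then cost about as much as backups for the core.

The symmetry needs care, since the distributions differ. The $t$-th request can
be exchanged only with the $t$-th sample, and only against a solution computed
without that sample. This is why we split the samples into halves: each request
is analyzed against the half that omits its sample.

\subsection{Related Work}

The closest work is~\cite{GKL24}. From it we take the use of backups and the
exchange of a request with its sample. Buying sets in proportion to normalized
multiplicative weights is the sampling step of \loc{}~\cite{GKL21}. Hebbar et
al.~\cite{HKL26} recently found the tight ratio for online (not necessarily
universal) set cover with a sample. They too run a random-order algorithm on the
sample, and remark that it is unclear whether one is needed. For
Theorem~\ref{thm:main}, it is not.

Our ingredients are all classical. The loop is the fractional packing algorithm
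of Garg and K\"onemann~\cite{GK07} with step size one, applied to the dual of
the set cover LP; see also Young~\cite{You95}. Lemmas~\ref{lem:cost}
and~\ref{lem:cover} are its standard analysis. Insensitivity to unselected
samples is the defining property of \emph{stable compression
schemes}~\cite{BHMZ20,HK21}, which have also been used to analyze
boosting~\cite{CLR24}. The leave-one-out argument is familiar from the
perceptron~\cite{FS99} and from the sampling lemma of G\"artner and
Welzl~\cite{GW01}. Training on each half to serve the other is known in
statistics as cross-fitting~\cite{CCD18}. Our contribution is to observe that
the Garg--K\"onemann loop is stable with a cheap core, and that this suffices
for the prophet theorem.

\section{Preliminaries}\label{sec:prelim}

We assume that every element lies in some set and that costs are
positive.\footnote{Elements of a zero-cost set are mapped to that set, and
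Algorithm~\ref{alg:train} ignores such sets and elements. These elements have
$\kappa=0$, so they contribute nothing to the costs bounded below.} Let
$\kappa(v)=\min_{S\ni v}c_S$ be the backup cost of $v$. Note that
$\kappa(v)\le\opt(U)$ whenever $v\in U$. For $z\in\mathbb R_+^{\mathcal S}$,
define
\[
c(z)=\sum_S c_Sz_S \qquad\text{and}\qquad z(v)=\sum_{S\ni v}z_S .
\]
We write $A+t$ for $A\cup\{t\}$, and set $L=\log_2(2mn)$.

\paragraph{The Model.}
There are unknown distributions $D^1,\dots,D^n$ on $\mathcal U$. The samples
$\hv^t\sim D^t$ and the requests $v^t\sim D^t$ are all independent. The
algorithm sees $\widehat U=\{\hv^1,\dots,\hv^n\}$, with indices, and outputs
$\mathfrak S$. It is \emph{$\Delta$-competitive} if
$\E[c(\mathfrak S(U))]\le\Delta\cdot\E[\opt(U)]$ for $U=\{v^1,\dots,v^n\}$.

\paragraph{Rounding.}
To \emph{round} a vector $z$, put each set $S$ into a family $\mathcal R$
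independently with probability $\min(1,z_S)$. Let $\mathfrak S(v)$ be the first
set of $\mathcal R$ containing $v$ if there is one, and a cheapest set
containing $v$ otherwise.

\begin{fact}\label{fact:round}
For fixed $z$ and $v^1,\dots,v^n$, rounding gives
$\E[c(\mathfrak S(U))]\le c(z)+\sum_t\kappa(v^t)\,e^{-z(v^t)}$.
\end{fact}
\begin{proof}
The expected cost of $\mathcal R$ is at most $c(z)$. An element $v$ needs a
backup with probability $\prod_{S\ni v}(1-\min(1,z_S))\le e^{-z(v)}$.
\end{proof}

\section{Universal Prophet Algorithms}\label{sec:prophet}

Fix any elements $u^1,\dots,u^n$, possibly with repetitions. The following
deterministic procedure takes a set of indices $A\subseteq[n]$ and reads only
the elements $u^t$ with $t\in A$. It returns a vector $z^A$ and a \emph{core}
$K^A\subseteq A$.

\begin{algorithm}[H]
\caption{$\train(A)$}\label{alg:train}
\begin{algorithmic}[1]
\State Set $x_S\gets 1/c_S$ and $z_S\gets0$ for every $S$, and
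  $K\gets\emptyset$.
\While{$A\neq\emptyset$ and $c(x)<mn$}
  \State Select the $t\in A$ minimizing $x(u^t)$, with ties to the smallest
    index, and add $t$ to $K$.
  \State $z\gets z+\kappa(u^t)\cdot x/c(x)$.\label{line:z}
  \State $x_S\gets x_S\cdot(1+\kappa(u^t)/c_S)$ for every
    $S\ni u^t$.\label{line:x}
\EndWhile
\State \Return $z^A=z$ and $K^A=K$.
\end{algorithmic}
\end{algorithm}

We need three properties, each valid for every $A\subseteq[n]$.

\begin{lemma}[Cost]\label{lem:cost}
$\train(A)$ stops within $mL$ rounds, and
\[
\sum_{t\in K^A}\kappa(u^t)\;\le\;c(z^A)\;\le\;L\cdot\opt(\{u^1,\dots,u^n\}).
\]
\end{lemma}

\begin{lemma}[Coverage]\label{lem:cover}
If $s\in A$, then $z^A(u^s)\ge\ln n$.
\end{lemma}

\begin{lemma}[Stability]\label{lem:stable}
If $t\notin A$ and $t\notin K^{A+t}$, then $z^A=z^{A+t}$.
\end{lemma}

The last two lemmas give the leave-one-out inequality
\begin{equation}\label{eq:loo}
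e^{-z^A(u^t)}\;\le\;\frac1n+\ind{t\in K^{A+t}}
\qquad\text{for every }t\notin A.
\end{equation}
Indeed, this is trivial if $t\in K^{A+t}$, and otherwise
$z^A(u^t)=z^{A+t}(u^t)\ge\ln n$. We first deduce the theorem, and then prove the
lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm takes $u^t=\hv^t$, splits $[n]$ into parts $A_0$ and $A_1$ by
tossing a fair coin for each index, and rounds
\[
z=z^{A_0}+z^{A_1}.
\]
The resulting map is fixed before any request is seen. The running time is
polynomial, since each call to \train{} makes at most $mL$ rounds of arithmetic
on rationals of polynomial length.

Fix $t$, and let $B$ be the part that does \emph{not} contain $t$. Then
\begin{align*}
\E\big[\kappa(v^t)\,e^{-z(v^t)}\big]
&\le\E\big[\kappa(v^t)\,e^{-z^B(v^t)}\big]\\
&=\E\big[\kappa(\hv^t)\,e^{-z^B(\hv^t)}\big]\\
&\le\E\big[\kappa(\hv^t)\,\big(\tfrac1n+\ind{t\in K^{B+t}}\big)\big]\\
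&=\E\big[\kappa(\hv^t)\,\big(\tfrac1n+\ind{t\in K^{A_0}\cup K^{A_1}}\big)\big].
\end{align*}
The first step uses $z\ge z^B$. For the second, $z^B$ depends only on the coins
and on the samples other than $\hv^t$, so $v^t$ and $\hv^t$ are both draws from
$D^t$ independent of $z^B$. The third is~\eqref{eq:loo}. For the fourth,
condition on the samples. Then $B+t$ has the same distribution as the part
containing $t$, since each consists of $t$ and a uniformly random subset of the
other indices. Also, $t$ can lie only in the core of its own part.

Now sum over $t$. The terms $\kappa(\hv^t)/n$ total at most $\opt(\widehat U)$.
By Lemma~\ref{lem:cost}, each of the two cores contributes at most
$L\cdot\opt(\widehat U)$, and $c(z)\le 2L\cdot\opt(\widehat U)$. Since
$\widehat U$ and $U$ have the same distribution,
\begin{equation}\label{eq:total}
\E\Big[c(z)+\sum_{t=1}^n\kappa(v^t)\,e^{-z(v^t)}\Big]
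\;\le\;(4L+1)\cdot\E[\opt(U)].
\end{equation}
Fact~\ref{fact:round} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Call $\kappa(u^t)$ the \emph{price} of a round that selects $t$.
Line~\ref{line:z} raises $c(z)$ by exactly the price. So $c(z^A)$ is the total
price of all rounds, which gives the first inequality.

Let $p_S$ be the total price of the rounds so far whose selected element lies in
$S$. Such a round multiplies $x_S$ by $1+y$, where $y=\kappa(u^t)/c_S\in(0,1]$
and hence $2^y\le 1+y\le2$. In particular a round at most doubles $c(x)$, so
$c(x)<2mn$ at all times. As $c_Sx_S$ starts at $1$,
\[
2^{p_S/c_S}\le c_Sx_S\le c(x)<2mn,\qquad\text{and so}\qquad p_S\le L\,c_S .
\]
Every round adds $c_S$ to $p_S$ for a cheapest set $S$ containing its element,
so there are at most $mL$ rounds. Every round is also counted in $p_S$ for some
set $S$ of an optimal cover of $\{u^1,\dots,u^n\}$. Summing $p_S\le L\,c_S$ over
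that cover gives the second inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
A round that selects $t$ raises $c(x)$ by $\kappa(u^t)\,x(u^t)$. It therefore
raises $\ln c(x)$ by
\[
\ln\Big(1+\frac{\kappa(u^t)\,x(u^t)}{c(x)}\Big)
\le\frac{\kappa(u^t)\,x(u^t)}{c(x)}
\le\frac{\kappa(u^t)\,x(u^s)}{c(x)},
\]
where the last step holds by the choice of $t$. The right side is exactly the
increase of $z(u^s)$ in that round. Over the whole run, $\ln c(x)$ goes from
$\ln m$ to at least $\ln(mn)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The run on $A+t$ never selects $t$. So in every round, the index it selects lies
in $A$ and is also the first minimizer over $A$. By induction, the run on $A$
makes the same selections and updates, and stops at the same time.
\end{proof}

\section{Two-Stage Prophet Algorithms}\label{sec:two}

In this model, sets may be bought at cost $c_S$ before the requests arrive, or
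at cost $\lambda c_S$ afterwards, for an integer $\lambda\ge1$. The benchmark is
the expected cost $Z$ of the best online policy.

\begin{theorem}\label{thm:two}
Given $\lambda$ samples from each distribution, a universal algorithm has
expected cost at most $(4\log_2(2\lambda mn)+1)\,Z$. It runs in time polynomial
in $\lambda$ and the input size.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:prophet} on the $\lambda n$ distributions
obtained by listing each $D^t$ a total of $\lambda$ times. Buy $\mathcal R$ in
the first stage and backups in the second. As in Fact~\ref{fact:round}, the
expected cost is at most
$\E[c(z)+\lambda\sum_{t=1}^n\kappa(v^t)e^{-z(v^t)}]$. This equals the left side
of~\eqref{eq:total} for the enlarged instance.

The requests of that instance form $\lambda$ independent copies of $U$.
Following the boosted sampling argument~\cite{GPRS04,GKL24}, cover them with the
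first-stage sets of the best policy, together with its second-stage sets for
each copy. At the original prices, this cover has expected cost at most $Z$.
\end{proof}

The ratio in~\cite[Theorem 1.2]{GKL24} is written as $O(\log mn)$. The reduction
there passes $\lambda n$ elements to the random-order algorithm, and our
statement makes the resulting dependence on $\lambda$ explicit.

\section{Online-With-a-Sample}\label{sec:was}

Here an adversary fixes $U=\{u^1,\dots,u^n\}$. The algorithm knows $\alpha$ and
sees the elements indexed by a uniformly random $A\subseteq[n]$ of size
$k=\alpha n\ge1$. No splitting is needed to recover~\cite[Theorem 1.3]{GKL24}.

\begin{theorem}\label{thm:was}
Rounding $z^A$ gives a universal map of expected cost at most
$(L/\alpha+1)\cdot\opt(U)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:cover} for $t\in A$ and~\eqref{eq:loo} for $t\notin A$. By
Fact~\ref{fact:round} and Lemma~\ref{lem:cost}, the expected cost is at most
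$(L+1)\cdot\opt(U)$ plus
\[
\E\sum_{t\notin A}\kappa(u^t)\,\ind{t\in K^{A+t}}
=\binom nk^{-1}\sum_{|B|=k+1}\ \sum_{t\in K^B}\kappa(u^t)
\le\frac{n-k}{k+1}\cdot L\cdot\opt(U).
\]
Finally, $(n-k)/(k+1)\le1/\alpha-1$.
\end{proof}

\section{Conclusion}

A prophet algorithm has all of its samples in hand, so it can always work on the
least covered one. That choice makes the covering analysis deterministic, and
stability carries the guarantee over to the real requests. Our argument does not
reprove the random-order theorem of~\cite{GKL21}, nor the reduction for general
augmentable integer programs in~\cite{GKL24}. It would be interesting to find
equally simple stable procedures for non-metric facility location and for
covering programs with box constraints.

\appendix
\section{A Sharper Bound for Many Sets}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For $n\ge2$, the ratio in Theorem~\ref{thm:main} can be replaced by
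$5+8\ln(mn)/\ln(2+\log_n m)$.
\end{theorem}

\begin{proof}
Let $\eta=1+\lceil\log_n m\rceil$. In \train{}, use the factor
$1+\eta\,\kappa(u^t)/c_S$ on line~\ref{line:x}, and continue while
$c(x)<mn^\eta$. Lemma~\ref{lem:stable} is unaffected. In Lemma~\ref{lem:cover},
each round raises $\ln c(x)$ by at most $\eta$ times the increase of $z(u^s)$.
The total rise is at least $\eta\ln n$, so the conclusion stands. In
Lemma~\ref{lem:cost}, use $(1+\eta)^y\le1+\eta y\le1+\eta$ for $y\in[0,1]$. This
gives
\[
(1+\eta)^{p_S/c_S}\le c(x)<(1+\eta)\,mn^\eta\le(1+\eta)(mn)^2 .
\]
So that lemma holds with $L$ replaced by $1+2\ln(mn)/\ln(2+\log_n m)$, and the
proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

When $\log n\le(\log m)^{1-\epsilon}$ for a fixed $\epsilon>0$, this ratio is
$O(\log m/\log\log m)$. Grandoni et al.~\cite{GGL13} gave a refinement of the
same kind for a known i.i.d.\ distribution, along with an
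$\Omega(\log m/\log\log m)$ lower bound for $n\ll m$.

{\footnotesize
\begin{thebibliography}{BHMZ20}

\bibitem[BHMZ20]{BHMZ20}
O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy.
Proper learning, Helly number, and an optimal SVM bound.
In \emph{COLT}, 2020.

\bibitem[CCD+18]{CCD18}
V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and
J.~Robins.
Double/debiased machine learning for treatment and structural parameters.
\emph{The Econometrics Journal}, 21(1), 2018.

\bibitem[CLR24]{CLR24}
A.~da Cunha, K.~G. Larsen, and M.~Ritzert.
Boosting, voting classifiers and randomized sample compression schemes.
arXiv:2402.02976, 2024.

\bibitem[FS99]{FS99}
Y.~Freund and R.~E. Schapire.
Large margin classification using the perceptron algorithm.
\emph{Machine Learning}, 37(3), 1999.

\bibitem[GGL+13]{GGL13}
F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski, and M.~Singh.
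Set covering with our eyes closed.
\emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[GK07]{GK07}
N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional
packing problems.
\emph{SIAM J. Comput.}, 37(2), 2007.

\bibitem[GKL21]{GKL21}
A.~Gupta, G.~Kehne, and R.~Levin.
Random order online set cover is as easy as offline.
In \emph{FOCS}, 2021. arXiv:2111.06842.

\bibitem[GKL24]{GKL24}
A.~Gupta, G.~Kehne, and R.~Levin.
Set covering with our eyes wide shut.
In \emph{SODA}, 2024. arXiv:2304.02063.

\bibitem[GMR25]{GMR25}
A.~Gupta, M.~Molinaro, and M.~Russo.
A learning perspective on random-order covering problems.
arXiv:2511.07283, 2025.

\bibitem[GPRS04]{GPRS04}
A.~Gupta, M.~P\'al, R.~Ravi, and A.~Sinha.
Boosted sampling: approximation algorithms for stochastic optimization.
In \emph{STOC}, 2004.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
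\emph{Discrete Comput. Geom.}, 25(4), 2001.

\bibitem[HK21]{HK21}
S.~Hanneke and A.~Kontorovich.
Stable sample compression schemes: new applications and an optimal SVM margin
bound. In \emph{ALT}, 2021.

\bibitem[HKL+26]{HKL26}
A.~Hebbar, R.~Kumar, R.~Levin, J.~Naor, and D.~Panigrahi.
Online algorithms with a sample: tight bounds and adversarial robustness.
arXiv:2609.21889, 2026.

\bibitem[JLN+05]{JLN05}
L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram.
Universal approximations for TSP, Steiner tree, and set cover.
In \emph{STOC}, 2005.

\bibitem[You95]{You95}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{SODA}, 1995.

\end{thebibliography}
}
\end{document}
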